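# Exact solution of the post-selected orthogonality catastrophe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time dynamics of a free-fermion chain whose density is monitored at one site, in the no-click limit. Earlier simulations suggested that at low filling the return amplitude decays exponentially, at a non-perturbative rate, while the energy grows linearly. We prove that neither behavior persists in the thermodynamic limit. The energy converges, and the return amplitude decays algebraically. We obtain its exponent for all fillings and measurement rates off the phase boundaries. The exponent depends on the number of perfectly absorbed energies inside the Fermi sea. For weak measurements it tends to 1/2 rather than 0, so bosonization fails at every density. We also derive the complete weak-measurement crossover, whose initial decay rate scales as the fifth power of the measurement rate.

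***Introduction.—*** After a local scatterer is switched on in a Fermi sea, the overlap with the initial state decays as a power of time. This is the dynamical form of Anderson's orthogonality catastrophe (OC) [1–3]. The exponent depends only on the phase shift at the Fermi level, which is why bosonization captures it [4]. Exponential decay is known to appear when the fermions are driven out of equilibrium or dephased [5–7].

Stefanini and Marino [8] studied the OC produced by post-selected measurements, for which the scatterer is imaginary. They fitted simulations of a 1000-site ring to $|\mathcal L(t)|=At^{-\beta}e^{-\Gamma t}$. They found $\beta$ close to its bosonization value, a rate $\Gamma$ that is appreciable only at low density and apparently non-perturbative, and a linearly growing energy. They interpreted this as a crossover to irreversible dynamics, and traced it to the strongly absorbed modes identified in Ref. [9].

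They also obtained the asymptotics of the unnormalized amplitude, by continuing the formulas of Ref. [3] to complex phase shifts. The norm of the state, which is needed for $\Gamma$, was computed analytically only to second order. We know of no later solution.

In this Letter we solve the long-time problem. We confirm that the special modes invalidate bosonization, but we find $\Gamma=0$ and an anomalous exponent $\beta$. Exponential decay and linear heating describe only the early part of a crossover, which we compute in closed form at weak measurement. All proofs are in the Supplemental Material (SM).

***Model.—*** Spinless fermions with $H=-J\sum_j(c^\dagger_{j+1}c_j+\text{h.c.})$ start in the ground state $|FS\rangle$ of density $0<\bar n<1$. The post-selected state is the normalized version of

$$|\tilde\psi(t)\rangle=e^{-iKt}|FS\rangle,\qquad K=H-i\tfrac{\gamma}{2}n_0 .\tag{1}$$

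We study the unnormalized amplitude, the no-click probability and the return amplitude,

$$\tilde{\mathcal L}=\langle FS|e^{iHt}|\tilde\psi\rangle,\qquad \mathcal N=\langle\tilde\psi|\tilde\psi\rangle,\qquad |\mathcal L|=|\tilde{\mathcal L}|/\sqrt{\mathcal N},\tag{2}$$

as well as the absorbed energy $\Delta E=\langle H\rangle_t-\langle H\rangle_0$. The limit $L\to\infty$ is taken first. We assume $\gamma>0$, since changing its sign amounts to $\bar n\to1-\bar n$ [8].

Set $2J=1$, $u=\gamma/4J$, $k_F=\pi\bar n$ and $\mu=-\cos k_F$. The velocity at energy $\omega$ is $v=\sqrt{1-\omega^2}$, and $v_F=v(\mu)$. The even channel has scattering amplitude

$$S(\omega)=\frac{v(\omega)-u}{v(\omega)+u}.\tag{3}$$

For $u<1$ it vanishes at $\omega_\pm=\pm\sqrt{1-u^2}$, that is, at the momenta $q^*=\arcsin u$ and $\pi-q^*$. Let $n_*\in\{0,1,2\}$ be the number of these zeros inside the Fermi sea, and define

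$$\kappa=-\frac{\ln|S(\mu)|}{2\pi},\qquad \tilde\Gamma=-\int_{-1}^{\mu}\frac{d\omega}{2\pi}\ln|S(\omega)| .\tag{4}$$

***Exact results.—***

**Theorem 1.** *Let $u\neq1$ and $u\ne v_F$. There are constants $A_1,A_2>0$ such that, as $t\to\infty$,*

$$|\tilde{\mathcal L}(t)|=A_1e^{-\tilde\Gamma t}\,t^{\kappa^2-(1-n_*)^2/4}\,[\,|\tau_0(t)|+o(1)],\tag{5}$$

$$\mathcal N(t)=A_2e^{-2\tilde\Gamma t}\,t^{4\kappa^2+n_*}\,[1+o(1)].\tag{6}$$

*Here $\tau_0=1$ if $n_*\le1$. If $n_*=2$, then $\tau_0=1+t^{2i\kappa}\sum_\pm b_\pm e^{i(\omega_\pm-\mu)t}$ with constants $b_\pm\neq0$. Consequently, with $A=A_1/\sqrt{A_2}$,*

$$|\mathcal L(t)|=A\,t^{-\beta}\,[\,|\tau_0(t)|+o(1)],\qquad \boxed{\beta=\kappa^2+\frac{1+n_*^2}{4}}\tag{7}$$

*Moreover, $\Delta E(t)$ converges to a finite limit.*

There are therefore three dynamical phases.

| Region | $n_*$ | $\beta$ |
|---|---|---|
| $u>1$, or $u<1$ and $k_F<q^*$ | 0 | $\frac14+\pi^{-2}\operatorname{artanh}^2(v_F/u)$ |
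| $u<v_F$ | 1 | $\frac12+\pi^{-2}\operatorname{artanh}^2(u/v_F)$ |
| $u<1$ and $k_F>\pi-q^*$ | 2 | $\frac54+\pi^{-2}\operatorname{artanh}^2(v_F/u)$ |

As $u\to\infty$ we recover the exponent $1/4$ of an impenetrable barrier. The range fitted in Ref. [8], $0.1\lesssim\bar n\lesssim0.9$ and $\gamma\lesssim J$, lies in the phase $n_*=1$. There $\kappa^2$ reduces at small $\gamma$ to the bosonization value $\gamma^2/(2\pi v_F)^2$, but the additional $1/2$ does not vanish. The next result gives the time at which it sets in.

**Theorem 2.** *Fix $\bar n$, put $c=\cot(\pi\bar n/2)$, and define, with $J$ restored,*

$$\Gamma_0=\frac{J}{\pi}\Big(\frac{\gamma}{4J}\Big)^5\Big(c+\frac{c^3}{3}\Big),\qquad E_*=\frac{4J}{1+c^2/3}.\tag{8}$$

*As $\gamma\to0$, uniformly for $\Gamma_0t$ in any bounded interval,*

$$|\mathcal L(t)|=\frac{1}{\sqrt{1+2\Gamma_0t}}+o(1),\qquad \Delta E(t)=E_*\frac{2\Gamma_0t}{1+2\Gamma_0t}+o(1).\tag{9}$$

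To first order in $\Gamma_0t$, Eq. (9) coincides with a decay $e^{-\Gamma_0t}$ and with linear heating at a rate proportional to $\gamma^5\cot(\pi\bar n/2)$. Both rates fall steeply with density, as observed in Ref. [8]. Their dependence on $\gamma$ is a power law, however, and there is no threshold density.

For the parameters of Ref. [8] ($J=0.5$, $\gamma=0.3$), the leading-order formula (8) gives $1/(2\Gamma_0)\approx5\times10^2$, $3\times10^4$ and $3\times10^5$ at $\bar n=0.1$, $0.5$ and $0.9$. The time window of that work, $t<L/2v_F$, is of order $10^3$. It therefore reaches the crossover only at the lowest densities.

***Physical mechanism.—*** Each occupied mode that passes the measured site multiplies $\tilde{\mathcal L}$ by $S$ and $\mathcal N$ by $|S|^2$. These factors cancel in $|\mathcal L|$, which explains why $\Gamma=0$.

The exception is a zero of $S$. An absorber of particles amplifies holes, so perfect absorption of particles is a lasing threshold for holes. At such a spectral singularity, a single-particle wave is emitted steadily and its weight grows linearly in time [10, 11].

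The quench creates a particle–hole pair with probability of order $u^2$. If the hole enters the mode $\omega_-$, it acquires a weight $2u^3t$. The Pauli principle allows only one such hole. Indeed, in the limit of Theorem 2 we prove that, up to a phase and a vector of vanishing norm,

$$|\psi(t)\rangle=\frac{1+\sqrt{2\Gamma_0t}\;c_{p}^\dagger c_{h}}{\sqrt{1+2\Gamma_0t}}\,|FS\rangle .\tag{10}$$

The orbital $h$ is concentrated at $\omega_-$. The orbital $p$ is spread over the empty states, with amplitude of modulus $\propto1/(1+\omega)$. Post-selection thus promotes exactly one fermion, and the energy then saturates. At finite coupling each occupied zero still contributes one factor of $t$ to Eq. (6).

***Conclusions.—*** The post-selected OC is algebraic, but its exponent is not a Fermi-surface property alone: it also counts the spectral singularities inside the Fermi sea. We have not treated the boundaries $u=1$ and $u=v_F$. We have not evaluated $A$, $b_\pm$ or $\Delta E(\infty)$ at finite coupling. The zeros of $S$ are exactly real for this lattice and a purely imaginary potential, and the effect of moving them off the axis, or of adding interactions, remains open.

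---

# Supplemental material

## I. Single-particle structure

Only the parity-even modes see the measured site. They form $\mathcal H=L^2([-1,1],\rho\,d\omega)$ with $\rho=1/\pi v$. The hopping Hamiltonian $h$ multiplies by $\omega$, and the measured site is the constant function $\mathbf 1$. Thus $k=h-iu\,\mathbf 1\otimes\mathbf 1$, where $(f\otimes g)\varphi=f\int\rho g\varphi$.

We write $P=[-1,\mu]$ and $Q=[\mu,1]$ both for the intervals and for their projectors. With determinants taken on $P\mathcal H$,

$$\tilde{\mathcal L}=\det(Pe^{iht}e^{-ikt}P),\qquad\mathcal N=\det(PMP),\qquad M=e^{ik^\dagger t}e^{-ikt}.\tag{S1}$$

A ring of $L$ sites amounts to replacing $h$ by a step function within $O(1/L)$ of it. Hence $e^{iht}e^{-ikt}-1$ converges in trace norm, and the Slater-determinant identities used below pass to the limit.

With $\hat\varphi(z)=\int\rho\varphi\,d\omega/(z-\omega)$, the rank-one resolvent formula gives

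$$(z-k)^{-1}\mathbf 1=\frac{1}{(z-\omega)D(z)},\qquad\langle\mathbf 1,(z-k)^{-1}\varphi\rangle=\frac{\hat\varphi(z)}{D(z)},\qquad D=1+iu\hat{\mathbf 1}=1+\frac{iu}{\sqrt{z^2-1}}.\tag{S2}$$

The boundary values on the band are $D_\pm=1\pm u/v$, so $S=D_-/D_+$. For $u<1$, the zeros $z_j$ of $D$ are $\omega_\pm$, on the lower lip of the cut. For $u>1$, the only zero is $z_b=-i\sqrt{u^2-1}$. At each zero, $1/D$ has residue $m_j=-u^2/z_j$. Zeros lying in $P$ are denoted by $\omega_j$.

**Factorization.** Write $S=e^{-2\pi ia(\omega)}$, with $a(-1)=\frac12$ and $a$ continued below the zeros. Then

$$a_F\equiv a(\mu)=\tfrac12(1-n_*)-i\kappa .$$

In the spirit of Ref. [3], define

$$D_P(z)=\exp\int_P\frac{a(\omega)\,d\omega}{\omega-z}=1-\frac{\Omega}{z}+\dots,\qquad D_Q=D/D_P,\qquad\Omega=\int_Pa\,d\omega.\tag{S3}$$

Note that $\operatorname{Im}\Omega=-\tilde\Gamma$. On $P$, the function $D_P$ has the same multiplicative jump as $D$, and the same inverse square root at $-1$. So $D_Q$ is analytic off $Q$ and nonzero on $[-1,\mu)$. Near $\mu$ we have $D_P=(z-\mu)^{a(z)}d(z)$, with $d$ analytic and nonzero.

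For $\mu=1$, Liouville's theorem gives $D_Q=1$ if $u<1$, and $D_Q=(z-z_b)/(z-1)$ if $u>1$. Comparing the $1/z$ terms, with the convention $|z_b|=0$ for $u<1$, gives

$$\int_{-1}^1\frac{d\omega}{2\pi}\ln|S|=-u+|z_b|.\tag{S4}$$

**Contours.** The discontinuity of $1/D$ defines

$$m(d\zeta)=\Big(\frac1{D_-}-\frac1{D_+}\Big)\frac{d\zeta}{2\pi i}=\frac{u\,v(\zeta)}{\pi i\,[v(\zeta)^2-u^2]}\,d\zeta .\tag{S5}$$

Let $\eta=1$ for $u<1$, and $\eta=|z_b|/2$ for $u>1$.

- A loop around $P$ collapses onto $\mathcal C_P$. This is the polygon $-1\to-1+i\eta\to\mu+i\eta\to\mu$, together with atoms of mass $m_j$ at the $\omega_j$.
- A loop around $Q$ and $z_b$ collapses onto $\mathcal C_Q$. This is the polygon $\mu\to\mu-i\eta\to1-i\eta\to1$, together with a small counterclockwise circle around $z_b$ if $u>1$.

## II. The unnormalized amplitude

Riemann–Hilbert methods were applied to Fermi-edge problems in Ref. [5]. The equations below have the structure of the Borodin–Okounkov formula [12]. The confluent hypergeometric solution at the Fermi point is the standard one [13, 14].

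### A. A differential identity

Consider

$$\mathcal U(z)=\int_{\mathcal C_P}\frac{D_Q^2\,e^{i\zeta t}\,\mathcal V\;m(d\zeta)}{z-\zeta},\qquad\mathcal V(z)=1+\int_{\mathcal C_Q}\frac{D_P^2\,e^{-i\zeta t}\,\mathcal U\;m(d\zeta)}{z-\zeta},\tag{S6}$$

with $D_P\mathcal U$ and $D_Q\mathcal V$ at most logarithmic at $\mu$. Write $\mathcal V=1+\mathcal V_1/z+\dots$ at infinity.

**Lemma 1.** *If (S6) has a solution and $\tilde{\mathcal L}(t)\ne0$, then $\partial_t\ln\tilde{\mathcal L}=-i(\Omega+\mathcal V_1)$.*

*Proof.* Differentiating (S1) gives $\partial_t\ln\tilde{\mathcal L}=-u\langle\mathbf 1,e^{-ikt}\varphi_0\rangle$, where $\varphi_0\in P\mathcal H$ is the unique solution of $Pe^{-ikt}\varphi_0=P\mathbf 1$. We construct it.

Undo the collapse of the contours. Then $\mathcal U$ is the Cauchy integral of $e^{i\zeta t}\mathcal VD_Q/D_P$ around $P$, and $\mathcal V-1$ is that of $e^{-i\zeta t}\mathcal UD_P/D_Q$ around $Q$ and $z_b$. So $\mathcal U$ is analytic off $P$, and $D_Q\mathcal V$ is analytic off $Q$. By Cauchy's formula,

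$$\mathcal E=\mathcal V/D_P-e^{-izt}\,\mathcal U/D_Q$$

is analytic except possibly at $\mu$. There it is at most logarithmic, so it is entire.

Define $\varphi_0$ and $\varphi_t$ by $iu\hat\varphi_0=-D_P\mathcal U$ and $iu\hat\varphi_t=D-D_Q\mathcal V$. Both are bounded apart from a logarithm at $\mu$, so they lie in $\mathcal H$. Reading off the jumps, $Q\varphi_0=0$ and $P\varphi_t=P\mathbf 1$. Furthermore,

$$iu\,(\hat\varphi_t-e^{-izt}\hat\varphi_0)/D=1-\mathcal E$$

is entire. By (S2), the left side is also entire when $\varphi_t$ is replaced by $e^{-ikt}\varphi_0$. The difference of the two expressions is entire and vanishes at infinity, so $\varphi_t=e^{-ikt}\varphi_0$.

The $1/z$ term of $D-D_Q\mathcal V$ now gives $iu\langle\mathbf 1,\varphi_t\rangle=-\Omega-\mathcal V_1$. ∎

### B. Solution without the atoms

We first construct a $2\times2$ matrix $Y(z)$, with $Y(\infty)=1$, whose rows $(\mathcal U,\mathcal V)$ have the jumps prescribed by (S6) but no poles.

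Put $\xi=-it(z-\mu)$. On the legs $z=\mu\pm i\lambda$, the weights in (S6) are $c_P\,\xi^{-2a}e^{-\xi}d\lambda$ and $c_Q(-\xi)^{2a}e^{\xi}d\lambda$, with $a=a(z)$. Since $D_\pm=e^{\pm i\pi a}/\cos\pi a$,

$$c_P=\frac{e^{i\pi a}\tan\pi a}{i\pi\,d^2}\,t^{2a}e^{i\mu t},\qquad c_Pc_Q=-\frac{\sin^2\pi a}{\pi^2}.$$

Let $\Psi_a(\xi)=U(a,1,\xi)$ be Tricomi's function and $\Gamma(\cdot)$ Euler's. For $|\operatorname{Re}a|<1$,

$$\int_0^\infty\frac{x^{-a}e^{-x}\Psi_a(x)}{x+\xi}dx=\Gamma(1-a)^2\xi^{-a}\Psi_{1-a}(\xi),\qquad\int_0^\infty\frac{x^{a}e^{-x}\Psi_{1-a}(x)}{x+\xi}dx=\Gamma(a)^2[1-\xi^a\Psi_a(\xi)].$$

The first identity is in §13.4 of Ref. [15]. The second follows from it by $a\to1-a$, partial fractions and continuation in $a$. Together with their images under $a\to-a$, they show that

$$\Pi=\begin{pmatrix}(-\xi)^{-a}\Psi_{-a}(-\xi)&-ic_Q\Gamma(1+a)^2\,\xi^a\Psi_{1+a}(\xi)\\ ic_P\Gamma(1-a)^2(-\xi)^{-a}\Psi_{1-a}(-\xi)&\xi^a\Psi_a(\xi)\end{pmatrix}$$

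has the required jumps on both legs when $a,c_P,c_Q$ are constant. Jump relations are pointwise, so they remain exact when these parameters depend analytically on $z$. The matrix $\Pi$ also has the required behavior at $\mu$, and $\det\Pi=1$ by Liouville's theorem. At large $\xi$,

$$\Pi-1=\frac1\xi\begin{pmatrix}a^2&-ic_Q\Gamma(1+a)^2\\-ic_P\Gamma(1-a)^2&-a^2\end{pmatrix},\tag{S7}$$

with relative error $O(1/\xi)$ in each entry.

Fix a small disc around $\mu$ on which $|a-a_F|<1/8$. Set $Y=R\,\Pi$ inside it and $Y=R$ outside. Then $R$ has a jump $1+\Delta$ on the circle, given by (S7), and on the parts of $\mathcal C_P$ and $\mathcal C_Q$ outside the disc.

Outside the disc, $\mathcal C_P$ carries only $\Delta_{21}$ and $\mathcal C_Q$ only $\Delta_{12}$. Neither piece therefore acts on itself in the Neumann series for $R$. The two are a finite distance apart, and they meet the circle only where their jumps are exponentially small. They thus enter only through their $L^1$ norms. These are $O(t^{-3/2})$, because $m$ vanishes as a square root at $\pm1$.

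Let $\sigma=\operatorname{Re}a_F\in\{0,\pm\frac12\}$. In the series, each diagonal factor is $O(1/t)$, and the off-diagonal factors are of order

$$\delta_{21}=t^{2\sigma-3/4}+t^{-3/2},\qquad\delta_{12}=t^{-2\sigma-3/4}+t^{-3/2}.$$

In all three cases $\delta_{12}\delta_{21}=O(t^{-5/4})$. Conjugation by a constant diagonal matrix makes both factors $O(t^{-5/8})$. So the series converges for large $t$, and its sum is analytic in $t$.

The first-order contribution of the circle is the residue of (S7) at $\mu$. Outside the disc and away from the contours, we obtain $Y_{22}=1+O(1/t)$ and

$$Y_{12}=\frac{c_1e^{-i\mu t}t^{-1-2a_F}}{z-\mu}+O(t^{-3/4}),\qquad y_1\equiv\lim_{z\to\infty}z(Y_{22}-1)=-\frac{ia_F^2}{t}+O(t^{-5/4}),\tag{S8}$$

with a constant $c_1\neq0$. Also $\det Y=1$.

### C. Adding the atoms

We restore the poles by a Darboux transformation:

$$(\mathcal U,\mathcal V)=\Big[(0,1)+\sum_j\frac{r_j}{z-\omega_j}\,(1,0)\,Y(\omega_j)^{-1}\Big]Y(z).$$

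This pair has the right jumps, and its residue at $\omega_j$ is $(r_j,0)$. It solves (S6) if $r_j=w_j\mathcal V(\omega_j)$, where $w_j=m_jD_Q(\omega_j)^2e^{i\omega_jt}$. Explicitly,

$$r_j-w_j\sum_l\mathcal K(\omega_l,\omega_j)\,r_l=w_jY_{22}(\omega_j),\qquad\mathcal K(z',z)=\frac{[Y(z')^{-1}Y(z)]_{12}}{z-z'}.$$

Let $\tau(t)$ be the determinant of this linear system, with $\tau=1$ if $n_*=0$. When $\tau\ne0$, we have $\mathcal V_1=y_1-\sum_jr_jY_{12}(\omega_j)$.

Let $E_{22}=\operatorname{diag}(0,1)$. The jumps of $Ye^{iztE_{22}}$ do not depend on $t$. Liouville's theorem then gives $\dot Y=iz[E_{22},Y]+B_0(t)Y$, with $B_0$ independent of $z$. It follows that

$$\partial_t[e^{izt}\mathcal K(z',z)]=-ie^{izt}\,Y_{12}(z')\,Y_{22}(z),$$

and hence $\partial_t\ln\tau=i\sum_jr_jY_{12}(\omega_j)$. Lemma 1 becomes

$$\partial_t\ln(\tilde{\mathcal L}/\tau)=-i\Omega-iy_1=-i\Omega-a_F^2/t+O(t^{-5/4}).\tag{S9}$$

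By (S8),

$$\mathcal K(\omega_l,\omega_j)=-\frac{c_1e^{-i\mu t}t^{-1-2a_F}}{(\omega_l-\mu)(\omega_j-\mu)}+o(1).$$

This tends to zero for $n_*=1$. For $n_*=2$, it is a bounded rank-one matrix up to $o(1)$, with $t^{-1-2a_F}=t^{2i\kappa}$. Thus $\tau=\tau_0+o(1)$ in all cases.

Both $\tilde{\mathcal L}$ and $\tau$ are analytic in $t$ and not identically zero, so (S9) can be integrated across their zeros. The result is

$$\tilde{\mathcal L}=C\,e^{-i\Omega t}\,t^{-a_F^2}\,\tau(t)\,[1+O(t^{-1/4})],\qquad C\neq0.$$

Taking the modulus proves Eq. (5).

## III. Norm and energy

### A. A determinant lemma

For $f\in L^2(\mathbb R_+)$, let $F(z)=\int f(s)e^{izs}ds$. The Wiener–Hopf operator $W(\phi)$ multiplies $F$ by $\phi$ and projects back onto $L^2(\mathbb R_+)$. A subscript $t$ denotes compression to $L^2[0,t]$. We use three known facts.

(a) Let $\ln\phi$ be real, compactly supported and smooth on either side of a single jump of size $2\pi\nu$. Then [16], for some $C>0$,

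$$\det W_t(\phi)=C\,t^{\nu^2}\exp\Big(t\int\frac{d\omega}{2\pi}\ln\phi\Big)[1+o(1)].\tag{S10}$$

(b) The Hankel operators of a bounded function $\psi$ are trace class if $\int_0^\infty\|\psi(\cdot+\delta)-2\psi+\psi(\cdot-\delta)\|_1\,\delta^{-2}d\delta<\infty$ [17].

(c) If $N$ is a Hilbert–Schmidt Volterra operator and $N+N^\dagger$ is trace class, then $\det[(1+N)^\dagger(1+N)]=e^{\operatorname{tr}(N+N^\dagger)}$. This follows from $\det_2(1+N)=1$.

**Lemma 2.** *Let $\phi$ be as in (a), but allow $\ln\phi$ to have a square-root branch point away from the jump and a smooth tail $O(\omega^{-2})$, analytic at infinity. Let $\mathsf A$ be positive and invertible, with $\mathsf A-W(\phi)$ trace class. Then $\det\mathsf A_t$ obeys (S10), with some $C>0$.*

*Proof.* Write $\phi=\phi_0e^{\psi}$, where $\phi_0$ is as in (a) and $\psi$ vanishes near the jump. The second difference of $\psi$ has $L^1$ norm $O(\min(1,\delta^{3/2}))$, so (b) applies.

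Split $\psi=\psi_-+\bar\psi_-$, with $\psi_-$ analytic in the lower half-plane. Put $\mathsf E=W(e^{\psi_-})$ and $\mathsf A^0=\mathsf E^\dagger W(\phi_0)\mathsf E$. By (b), $\mathsf A-\mathsf A^0$ is trace class. Since $\mathsf E$ preserves $L^2[0,t]$, facts (a) and (c) give (S10) for $\det\mathsf A^0_t$.

Positivity implies that $(\mathsf A^0_t)^{-1}\to(\mathsf A^0)^{-1}$ strongly. Hence $\det\mathsf A_t/\det\mathsf A_t^0\to\det[(\mathsf A^0)^{-1}\mathsf A]>0$. ∎

### B. The norm as a Gram determinant

Differentiating in $t$ shows that $\det M=e^{-2ut}$ and $M^{-1}=1+2uBB^\dagger$, where $Bf=\int_0^tf(s)e^{iks}\mathbf 1\,ds$. Jacobi's identity for complementary minors then gives

$$\mathcal N=e^{-2ut}\det{}_{L^2[0,t]}(1+2uB^\dagger QB).\tag{S11}$$

Let $\mathcal A$ be the polygon $-1\to-1+i\eta\to1+i\eta\to1$. Then $1/D=1+\sum_jm_j/(z-z_j)+\int_{\mathcal A}m(d\zeta)/(z-\zeta)$. Inserting this in (S2) yields

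$$(Bf)(\omega)=\frac{F(\omega)}{D_-(\omega)}-\sum_j\frac{m_jF(z_j)}{\omega-z_j}-\int_{\mathcal A}\frac{F\,m(d\zeta)}{\omega-\zeta},\tag{S12}$$

$$\langle\mathbf 1,Bf\rangle=\frac iu\Big[\sum_jm_jF(z_j)+\int_{\mathcal A}F\,m(d\zeta)\Big].\tag{S13}$$

We remove the zeros outside the Fermi sea by substituting $f=W(b)g$, with

$$b(z)=\prod_{z_j\notin P}\frac{z-z_j}{z-z_j'},$$

where $z_j'=z_j+i$ for a real zero and $z_b'=-z_b$. The operator $W(b)$ maps $L^2[0,t]$ onto itself. By (c),

$$\ln\det[W_t(b)^\dagger W_t(b)]=-t\sum_{z_j\notin P}|z_j'-z_j|=t\Big(\int\frac{d\omega}{2\pi}\ln|b|^2-2|z_b|\Big).\tag{S14}$$

In terms of the transform $G$ of $g$, we have $F=bG+\mathsf r_g$. Here $\mathsf r_g$ is the rational function, vanishing at infinity, that cancels the poles at the $z'_j$. It depends on $g$ only through the bounded functionals $G(z_j')$.

Let $\Xi g$ be the right side of (S12) on $Q$, with each $F(z_j)$ replaced by $\mathsf r_g(z_j)$. This is defined for every $g\in L^2(\mathbb R_+)$. It has the form $\Xi g=bG/D_-+Tg$, and $T$ is trace class for two reasons:

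- The terms containing $\mathsf r_g$ have finite rank, and their poles on $Q$ cancel.
- The integral over $\mathcal A$ is a superposition of rank-one operators. At distance $\lambda$ from a band edge, their norm density is $O(\lambda^{1/2}\cdot\lambda^{-1/2}\cdot\lambda^{-3/4})$, which is integrable. The three factors come from $m$, from the functional $F(\zeta)$, and from $\|(\omega-\zeta)^{-1}\|$.

Define

$$\Phi g=\big(W(b)g,\ \sqrt{2u}\,\Xi g\big),\qquad\mathsf p_j=\Big(0,\ -\frac{\sqrt{2u}\,m_jb(\omega_j)}{\omega-\omega_j}\Big).$$

The quadratic form in (S11) becomes

$$\|f\|^2+2u\|QBf\|^2=\Big\|\Phi g+\sum_jG(\omega_j)\,\mathsf p_j\Big\|^2.\tag{S15}$$

Since $1+4\pi u\rho/D_-^2=S^{-2}$, the operator $\mathsf A=\Phi^\dagger\Phi$ differs from $W(\phi)$ by a trace-class operator, where

$$\phi=|b|^2S^{-2}\ \text{ on }Q,\qquad\phi=|b|^2\ \text{ elsewhere}.$$

This symbol is bounded above and away from zero. It satisfies the hypotheses of Lemma 2 with $\nu=2\kappa$.

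**Lemma 3.** *The map $(g,x)\mapsto\Phi g+\sum_jx_j\mathsf p_j$ is bounded below on $L^2(\mathbb R_+)\oplus\mathbb C^{n_*}$.*

*Proof.* Its Gram operator is an invertible operator plus a compact one, so it suffices to prove injectivity.

If the image vanishes, the first component gives $F=0$. Then $G=-\mathsf r_g/b$ is rational, vanishes at infinity, and can have poles only at the $z_j\notin P$. The second component reduces to a combination of the independent functions $1/(\omega-z_j)$. Its vanishing forces $\mathsf r_g(z_j)=0$ for $z_j\notin P$. So $G$ has no poles, which gives $g=0$ and then $x=0$. ∎

### C. One factor of $t$ for each occupied zero

Let $e_j(s)=e^{-i\omega_js}$ on $[0,t]$, so that $G(\omega_j)=\langle e_j,g\rangle$. Split each $\mathsf p_j$ into its projection on $\Phi L^2[0,t]$ and a remainder. Let $\mathsf d$ be the Gram matrix of the remainders, and put

$$\mathsf e_{jl}=\langle e_j,\mathsf A_t^{-1}e_l\rangle,\qquad\mathsf b_{jl}=\delta_{jl}+\langle e_j,\mathsf A_t^{-1}\Phi^\dagger\mathsf p_l\rangle.$$

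By the finite-rank determinant formula, the determinant of (S15) as a form in $g\in L^2[0,t]$ is

$$\det\mathsf A_t\;\det\mathsf d\;\det(\mathsf e+\mathsf b\,\mathsf d^{-1}\mathsf b^\dagger).\tag{S16}$$

By Lemma 3, $\mathsf A$ is invertible and $\mathsf d$ has a positive definite limit. The vectors $e_j/\sqrt t$ tend weakly to zero, while $\mathsf A_t^{-1}\Phi^\dagger\mathsf p_l$ converges strongly. Hence $\mathsf b=o(\sqrt t)$.

The spectrum of $e_j/\sqrt t$ concentrates at $\omega_j$, where $\phi$ is continuous, and $\mathsf A-W(\phi)$ is compact. So $\|\mathsf A_te_j-\phi(\omega_j)e_j\|=o(\sqrt t)$, and $\mathsf e_{jl}=t\,\delta_{jl}/\phi(\omega_j)+o(t)$.

Expression (S16) is therefore asymptotic to a positive constant times $t^{n_*}\det\mathsf A_t$. Lemma 2 supplies the power $t^{4\kappa^2}$. By (S11), (S14) and (S4), the exponential rate of $\mathcal N$ is

$$-2u+2|z_b|-\int_Q\frac{d\omega}{\pi}\ln|S|=-2\tilde\Gamma .$$

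This proves Eq. (6), and with it Eq. (7).

### D. Convergence of the energy

Since $K$ commutes with $e^{-iKt}$,

$$\langle\tilde\psi|K|\tilde\psi\rangle=\langle FS|e^{iK^\dagger t}e^{-iKt}(E_{FS}-iun_0)|FS\rangle .$$

Divide by $\mathcal N$, take the real part and use Wick's theorem. This gives $\Delta E=u\operatorname{Im}\langle\mathbf 1,(PMP)^{-1}PMQ\mathbf 1\rangle$. The block identity $(PMP)^{-1}PMQ=-PM^{-1}Q(QM^{-1}Q)^{-1}$ then yields

$$\Delta E=-2u^2\operatorname{Im}\big\langle B^\dagger\mathbf 1,\,(1+2uB^\dagger QB)^{-1}B^\dagger Q\mathbf 1\big\rangle .\tag{S17}$$

We replaced $P\mathbf 1$ by $\mathbf 1$ on the left, which changes the bracket by a real number.

Complete $\bigcup_tL^2[0,t]$ in the norm (S15). The functional $f\mapsto\langle\mathbf 1,QBf\rangle$ is clearly bounded in this norm. The functional (S13) is at most $C(\|g\|+\sum_j|G(\omega_j)|)$, so it is bounded too, by Lemma 3.

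The bracket in (S17) is the scalar product of the two Riesz representatives, each projected onto $L^2[0,t]$. These projections increase to the identity, so $\Delta E(t)$ converges. This completes the proof of Theorem 1. ∎

## IV. The weak-measurement crossover

Now let $u\to0$ at fixed $\bar n$, so that $n_*=1$, and let $t\le Tu^{-5}$. Put $\ell=\ln(1/u)$. Constants $C$ depend only on $\bar n$ and $T$. Below, $\omega\in Q$ and $\omega'\in P$.

### A. Exact form of the state

Here $D_Q=\exp\int_Qa\,d\omega/(\omega-z)$. We have $\|a\|_{L^1}=O(u)$, and near $\mu$ the function $a$ is analytic, of order $u$, and imaginary on the real axis. Hence $|D_Q|=1+O(u)$ on $P\cup\mathcal C_P$, and $|D_P|=1+O(u)$ on $Q\cup\mathcal C_Q$.

Let $x=1/D_P$ on $Q$ and $y=1/D_Q$ on $P$. Comparing jumps gives $D_Q=1+iu\hat x$ and $D_P=1+iu\hat y$. Define $X:Q\mathcal H\to P\mathcal H$ by the kernel

$$X(\omega',\omega)=\frac{iu\,y(\omega')\,x(\omega)}{\omega-\omega'}.$$

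Hilbert's inequality gives $\|X\|\le Cu$. Writing $\mathbf 1_P=P\mathbf 1$ and $\mathbf 1_Q=Q\mathbf 1$, we have

$$X\mathbf 1_Q=y-\mathbf 1_P,\qquad X^T\mathbf 1_P=\mathbf 1_Q-x,\qquad Xh-hX=iu\,y\otimes x .$$

Therefore

$$(1+X)\,k\,(1-X)=h-iu\,(y\otimes\mathbf 1_P+\mathbf 1_Q\otimes\mathbf 1_P+\mathbf 1_Q\otimes x).$$

This operator is block triangular, and $1+X$ fixes $P\mathcal H$. By Duhamel's formula, the evolved Fermi sea is the graph of

$$Z=\Lambda(1-X\Lambda)^{-1},\qquad\Lambda=-u\int_0^t\alpha_s\otimes\chi_s\,ds,\tag{S18}$$

where $\alpha_s=e^{-i(h-iu\mathbf 1_Q\otimes x)s}\mathbf 1_Q$ and $\chi_s=e^{i(h-iu\mathbf 1_P\otimes y)s}\mathbf 1_P$. The inverse exists by the bounds below.

The two generators obey (S2) with $D_Q$ and $D_P$ in place of $D$. With $m_Q=D_Pm$ and $m_P=D_Qm$, collapsing the contours gives

$$\alpha_s=e^{-i\omega s}+\int_{\mathcal C_Q}\frac{e^{-iws}-e^{-i\omega s}}{w-\omega}\,m_Q(dw),\qquad\chi_s=e^{i\omega's}+\int_{\mathcal C_P}\frac{e^{i\zeta s}-e^{i\omega's}}{\zeta-\omega'}\,m_P(d\zeta).\tag{S19}$$

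### B. Reduction to rank one

Let $\chi^*_s$ be the contribution to $\chi_s$ of the atom at $\omega_-$, whose mass has modulus $u^2[1+O(u)]$. For $s\le t$,

$$|\chi_s^*|\le\theta(\omega')\equiv Cu^2\min\big(t,|\omega'-\omega_-|^{-1}\big).$$

On the legs at $\pm1$ we have $|m|\le Cu\sqrt\lambda\,d\lambda/(u^2+\lambda)$. On the rest of the polygons, $|m|\le Cu\,|d\zeta|$. Each quotient in (S19) is bounded by $t$, and also by 2 divided by the modulus of its denominator. Hence

$$|\alpha_s-e^{-i\omega s}|\le Cu\ell+\frac{Cu}{u+\sqrt{1-\omega}},\qquad|\chi_s-\chi_s^*|\le C.\tag{S20}$$

Equation (S19) also gives $\dot\alpha=-i\omega\alpha+j_Q$ and $\dot\chi=i\omega'\chi+j_P$, where $j_Q=-i\int e^{-iws}m_Q(dw)$ and $j_P=i\int e^{i\zeta s}m_P(d\zeta)$. Integrating $\partial_s(\alpha\chi)$,

$$\Lambda(\omega,\omega')=\frac{iu}{\omega-\omega'}\Big[1-\alpha_t\chi_t+\int_0^t(j_Q\chi_s+j_P\alpha_s)\,ds\Big].\tag{S21}$$

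To bound the integral, take $w\in\mathcal C_Q$ and set $I(w)=\int_0^te^{-iws}\chi_s\,ds$. Then

$$i(\omega'-w)\,I=e^{-iwt}\chi_t-1-\int_0^te^{-iws}j_P\,ds .$$

The contours lie in opposite quadrants around $\mu$, so $|\zeta-w|\ge|\zeta-\mu|$ and the last term is $O(u\ell)$. It follows that $|I|\le C(1+\theta)\min(t,|w-\mu|^{-1})$. Integrating against $|m_Q|$ gives $|\int j_Q\chi_s\,ds|\le Cu\ell(1+\theta)$. The same argument gives $|\int j_P\alpha_s\,ds|\le Cu\ell$.

Define the rank-one kernel

$$\Lambda^*=-iu\,\frac{\alpha_t(\omega)}{\omega-\omega_-}\,\chi_t^*(\omega').$$

We combine (S20) and (S21) with the bound $|\omega'-\omega_-|\,\theta\le Cu^2$. Near the Fermi point we also use $|\Lambda|\le Cut$, which follows from (S18). The result is

$$|\Lambda-\Lambda^*|\le Cu\,(1+u\ell\theta)\,\min\Big(1+t,\frac1{\omega-\omega'}\Big).$$

Now $\|\theta\|^2\le C(u^3t+u)$, and $\theta=O(u^2)$ near $\mu$. The Hilbert–Schmidt norm of $\Lambda-\Lambda^*$ is therefore $O(u\ell)$.

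### C. Observables

Since $\rho(\omega_-)=1/\pi u$, the Fejér integral gives $\|\chi_t^*\|^2=2u^3t\,[1+o(1)]+O(u)$. By (S20), $\|\alpha_t-e^{-i\omega t}\|\to0$. Also $\omega_-\to-1$, and

$$\int_Q\frac{\rho\,d\omega}{1+\omega}=\frac c\pi,\qquad\int_Q\frac{\rho\,d\omega}{(1+\omega)^2}=\frac{c+c^3/3}{2\pi}.\tag{S22}$$

Thus $\|\Lambda^*\|^2=2\Gamma_0t+o(1)$. This is bounded and $\|X\|\le Cu$, so (S18) gives $\|Z-\Lambda^*\|_{\rm HS}=O(u\ell)$.

The normalized state with graph $Z$ is proportional to $\exp(\sum Z\,c^\dagger c)|FS\rangle$. It is continuous in the Hilbert–Schmidt norm, and so are

$$|\mathcal L|^2=\frac1{\det(1+Z^\dagger Z)},\qquad\Delta E=\operatorname{tr}\big[(1+Z^\dagger Z)^{-1}(Z^\dagger hZ-hZ^\dagger Z)\big].$$

We may therefore replace $Z$ by $\Lambda^*$. This gives Eq. (10) and the first formula in Eq. (9).

For the energy, the bound on $\chi_t^*$ gives $u^2\int\rho\,(1+\omega')|\chi_t^*|^2\to0$, so the hole sits at the band bottom. The mean energy of the particle above the band bottom is the ratio of the two integrals in (S22), which equals $E_*$. This proves Theorem 2. ∎
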